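\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Ot}{\mathrm O(3)}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\title{Every Harmonic Cubic Is a First Global Shape\\[3pt]
of Isospectral Weighted Yukawa Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We minimize perimeter plus Yukawa or Coulomb repulsion at fixed volume, with
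the sources weighted by a radial density. For weak screening, Liu and Zhang
found two densities with equal ball Hessians whose minimizers leave the ball
in two different directions. We prove that, for every screening parameter
$\kappa\ge0$, every direction in the kernel of the Hessian can occur. To each
harmonic cubic we assign a smooth, positive, strictly increasing density. All
these densities share the ball Hessian, the source mass, the Yukawa moment,
the ball self-energy, and the first global threshold. Each transition is
continuous. Just above it, the global minimizers form one orthogonal orbit of
strictly convex sets, with the prescribed cubic as leading shape and with
exactly its symmetry group. All seven symmetry types of harmonic cubics
arise, and for a generic cubic the minimizers have no symmetry at all.
\end{abstract}

\section{The question and the main result}\label{sec:intro}

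Linear analysis at the ball identifies the space of harmonics in which a
droplet starts to deform. We show that it may say nothing more about the
minimizers, even when the global threshold and the basic scalar data are also
known.

For $\kappa\ge0$, $\beta\ge0$, and a positive radial density $\rho$, put
\[
 G_\kappa(x)=\frac{e^{-\kappa|x|}}{4\pi|x|},\qquad
 I_\rho(E)=\frac12\iint_{E\times E}\rho(|x|)G_\kappa(x-y)\rho(|y|)\dd x\dd y,
 \qquad F_{\beta,\rho}=P+\beta I_\rho .
\]
We minimize $F_{\beta,\rho}$ over sets of finite perimeter $P(E)$ that have
the volume of the unit ball $B\subset\R^3$. The first global threshold
$\beta_g(\rho)$ is the supremum of the couplings for which $B$ is a
minimizer. The source mass and the Yukawa moment are
\[
 M_0(\rho)=\int_B\rho,\qquad
 M_\kappa(\rho)=\int_B\frac{\sinh\kappa|x|}{\kappa|x|}\,\rho ;
\]
they coincide when $\kappa=0$. We write $\av f$ for the average of $f$ over
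$\Sph$, $V_\ell$ for the real spherical harmonics of degree $\ell$,
$\Pi_\ell$ for the projection onto $V_\ell$, and $L_\ell=\ell(\ell+1)$.

\begin{theorem}[One set of linear and scalar data, every first global shape]
\label{thm:main}
Let $\kappa\ge0$ and $0<\gamma<1$. There are $\beta_*>0$ and a radial density
$\rho_0$ such that, for every $e\in V_3$ with $\av{e^2}=1$, there are a radial
density $\rho_e$, smooth on $\R^3$, and numbers $A,\varepsilon>0$ with the
following properties.
\begin{enumerate}
\item The density $\rho_e$ is positive, has $\rho_e'(r)>0$ for $r>0$, grows
quadratically, and equals $\rho_0$ outside a compact annulus. Its constrained
ball Hessian is that of $\rho_0$ for every $\beta\ge0$, and
\[
 M_0(\rho_e)=M_0(\rho_0),\qquad M_\kappa(\rho_e)=M_\kappa(\rho_0),\qquad
 I_{\rho_e}(B)=I_{\rho_0}(B).
\]
\item Global minimizers exist for all $\beta>0$, and $B$ is the only one for
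$0<\beta\le\beta_*$. The Hessian is positive definite for $0<\beta<\beta_*$,
its kernel at $\beta_*$ is $V_3$, and $\beta_g(\rho_e)=\beta_*$.
\item For $\beta_*<\beta<\beta_*+\varepsilon$, the global minimizers form one
$\Ot$ orbit of strictly convex $C^{2,\gamma}$ domains. Up to conjugacy, their
stabilizer in $\Ot$ is that of $e$.
\item Let $\mu=\beta-\beta_*$ and $\alpha=10/\beta_*$. Up to an orthogonal
map, a minimizer $E$ is bounded by $r^3=1+3w(\omega)$, where
\[
 w=te+O_{C^{2,\gamma}}(t^2),\qquad t=\sqrt{\frac{\alpha\mu}{4A}},\qquad
 F_{\beta,\rho_e}(E)-F_{\beta,\rho_e}(B)
 =-\frac{\pi\alpha^2\mu^2}{4A}+O(\mu^3).
\]
\end{enumerate}
\end{theorem}

The nonzero elements of $V_3$ have seven symmetry types,
\[
 C_{\infty v},\quad T_d,\quad D_{3h},\quad C_{3v},\quad C_{2v},\quad C_s,
 \quad C_1=\{\mathrm{Id}\};
\]
see \cite{CLM,BvV}. The first six contain a reflection, so the minimizers
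then form one rotation orbit. The last is generic, and then the minimizers
form two rotation orbits that are mirror images of each other.

The list of shapes cannot be enlarged. Consider any smooth radial density of
quadratic growth with the same Hessian, and suppose that its minimizers tend
to $B$ as $\beta\downarrow\beta_*$. By Lemmas~\ref{lem:reduction}
and~\ref{lem:global}, their boundaries are given by $w=v+O(\norm v^2)$ with
$v\in V_3$, and their stabilizer is that of $v$.

The annulus and the numbers $A,\varepsilon$ depend on $e$. The threshold
$\beta_*$ can be any number slightly above an explicit $\beta_0(\kappa)$, with
$\beta_0(0)=105$. We make no claim about other thresholds or other critical
degrees.

\paragraph{Relation to earlier work.}
The model and the question are due to Liu and Zhang \cite{LZ}. They prove the
conclusions of Theorem~\ref{thm:main} for sufficiently small $\kappa>0$ and
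for the two cubics $xyz$ and $x^3-3xy^2$, at a threshold that tends to $175$
as $\kappa\downarrow0$. These are the only two orbits that a quartic reduced
energy can single out. From \cite{LZ} we take the realization of boundary
derivatives with interior compensation, the reduction in exact volume
coordinates, and the use of an exterior barrier. Our new steps are a positive
quartic coefficient for all $\kappa$, and the control of the reduced energy
through degree twenty.

For unweighted models, bifurcation from the ball is studied by Frank
\cite{Frank} and by De Regibus, Grossi, and Musso \cite{DRGM}, and screened
minimizers are studied in \cite{BMP,BDT}. The isotropy types of $V_3$ and its
invariants are classical \cite{IG,CLM,SB,CHQZ}. Our coordinates on the orbit
space are those of B\"ornsen and van de Ven \cite{BvV}, who describe its
faces, edges, and cusps. It is also well known that an invariant potential
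with freely chosen coefficients can have its minimum on any orbit; see
\cite{AS} for the orbit space method. The difficulty here is that a radial
density provides only two free coefficients in each even degree.

\paragraph{Outline of the proof.}
We choose the threshold so that degree two is almost critical. The quadratic
response of the droplet can then be tuned while the quartic energy stays
positive; positivity follows from Bessel recurrences and a spectral
representation. An orbit in $V_3$ is determined by four invariants, of degrees
$2,4,6,10$. We make the reduced energy a positive square in each of them in
turn, in degrees $4,8,12,20$. In degrees $8$ and $12$ the two free
coefficients do not suffice. We tune the response so that the square in degree
$8$ becomes large, and its second-order effect gives the required sign in
degree $12$. A barrier then turns local minimizers into global ones.

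\section{Linear data and density realization}\label{sec:density}

\subsection{A nearly double crossing}

Let $i_\ell(r)=r^{-1/2}I_{\ell+1/2}(\kappa r)$ and
$k_\ell(r)=r^{-1/2}K_{\ell+1/2}(\kappa r)$. For $\kappa=0$ take
$i_\ell=r^\ell/(2\ell+1)$ and $k_\ell=r^{-\ell-1}$. Put
$s_\ell=i_\ell(1)k_\ell(1)$. All our densities have $\rho(1)=1$. We write
$p=\rho'(1)$, and $U=e^{-\kappa}M_\kappa/(4\pi)$ for the potential of
$\rho\one_B$ on $\Sph$. The constrained Hessian at $B$ acts on $V_\ell$,
$\ell\ge1$, by
\begin{equation}\label{eq:spectrum}
 L_\ell-2+\beta(s_\ell-\theta),\qquad \theta=U(\kappa+1-p).
\end{equation}
See \cite[Lemma~2.1]{LZ}, or take the linear term of \eqref{eq:multipole}
below. Given $\beta_*$, we set $\theta=s_3+10/\beta_*$. The eigenvalue on
$V_3$ is then $-\alpha\mu$, and the eigenvalues at $\beta_*$ are
\[
 \lambda_\ell=L_\ell-12+\beta_*(s_\ell-s_3).
\]

\begin{lemma}[The double crossing]\label{lem:crossing}
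Let $\beta_0=6/(s_2-s_3)$. For $\beta_*=\beta_0$ we have
$\lambda_2=\lambda_3=0$, $\lambda_\ell>0$ for all other $\ell\ge1$, and
\begin{equation}\label{eq:Omega}
 \Omega:=11\lambda_5-9\lambda_4>9\sqrt{\lambda_4\lambda_6}.
\end{equation}
\end{lemma}
\begin{proof}
On $L^2(0,\infty)$, the operator
$\mathcal H=-\partial_rr^2\partial_r+\kappa^2r^2$ is at least $1/4$ by
Hardy's inequality. The number $s_\ell$ is the Green function of
$\mathcal H+L_\ell$ at $(1,1)$. By the spectral theorem,
$s_\ell=\int(L_\ell+x)^{-1}\dd m(x)$ for a positive measure $m$ on
$[1/4,\infty)$. So $\dd\bar m=\beta_0(6+x)^{-1}(12+x)^{-1}\dd m$ is a
probability measure, and
\[
 \lambda_\ell=(L_\ell-6)(L_\ell-12)\int\frac{\dd\bar m(x)}{L_\ell+x}.
\]
This gives the signs. It also gives
\[
 \Omega-\frac{135}{14}\lambda_4-\frac{21}{10}\lambda_6
 =396\int\frac{x(x+78)}{(20+x)(30+x)(42+x)}\dd\bar m(x)>0,
\]
and \eqref{eq:Omega} follows from the arithmetic--geometric mean inequality.
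\end{proof}

From now on $\beta_*$ is slightly larger than $\beta_0$. Then
$\lambda_2=6(\beta_*/\beta_0-1)$ is small and positive, while
$\lambda_\ell\ge cL_\ell$ for $\ell\ne2,3$, uniformly as
$\beta_*\downarrow\beta_0$. Since \eqref{eq:spectrum} is affine in $\beta$ and
nonnegative at $\beta=0$, the Hessian is positive definite for
$0<\beta<\beta_*$. The bound on $\lambda_1$ says that $\theta\le s_1-c$.

\subsection{Prescribing boundary derivatives}

Call a radial density \emph{admissible} if it is positive and smooth on
$\R^3$, has $\rho'>0$ for $r>0$, and equals $r^2$ for large $r$. Near the
sphere we use the volume coordinate $w=(r^3-1)/3$.

\begin{lemma}[Realization]\label{lem:jets}
For all sufficiently small $p>0$ there is an admissible $\rho_0$ with the
prescribed $\theta$ and with $\rho_0=1+pw$ near $\Sph$. For any real
$c_3,\dots,c_{20}$ there is an admissible $\rho$ such that
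\begin{equation}\label{eq:jets}
 \rho=1+pw+\frac1{\beta_*U}\sum_{k=3}^{20}kc_kw^{k-1}\quad\text{near }\Sph,
\end{equation}
which equals $\rho_0$ outside a compact annulus and has the same $M_0$,
$M_\kappa$, and $I(B)$.
\end{lemma}
\begin{proof}
For $\rho\equiv1$, translation invariance and \eqref{eq:spectrum} give
$U=s_1/(\kappa+1)$. The admissible densities equal to $1+pw$ near $\Sph$ form
a convex set, and in $L^1(B)$ they come arbitrarily close to both $0$ and $1$.
So $U$ takes every value in $(0,s_1/(\kappa+1))$ on this set. For small $p$
this includes $\theta/(\kappa+1-p)$, which gives $\rho_0$.

The rest follows \cite[Lemma~2.3]{LZ}. Add to $\rho_0$ the last term of
\eqref{eq:jets}, multiplied by a cutoff $\chi(w/\delta)$. This perturbation
tends to zero in $C^1$ as $\delta\to0$. The derivatives of $M_0,M_\kappa,I(B)$
at $\rho_0$ are the integrals against $1$, $\sinh(\kappa r)/(\kappa r)$, and
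$G_\kappa*(\rho_0\one_B)$; omit the second if $\kappa=0$. These functions are
linearly independent on $(1/4,1/2)$, since $-\Delta+\kappa^2$ maps the first
two to constants and the last to $\rho_0$. The implicit function theorem
gives a $C^1$-small smooth correction, supported in that interval, which
restores the observables exactly. For small $\delta$ the result is admissible.
\end{proof}

\section{Exact reduction and a positive quartic energy}\label{sec:reduction}

\subsection{The reduced energy and its dependence on the density}

For a mean-zero function $w$ on $\Sph$, let $E_w$ be the set bounded by
$r_w=(1+3w)^{1/3}$. It has volume $|B|$. Put
$\mathcal E(w,\mu)=(F_{\beta_*+\mu,\rho}(E_w)-F_{\beta_*+\mu,\rho}(B))/(4\pi)$,
and let $W$ be the orthogonal complement of $V_0\oplus V_3$.

\begin{lemma}[Reduction]\label{lem:reduction}
Let $\rho$ be a smooth radial density with the Hessian above. Near
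$(0,0)\in V_3\times\R$ there is a smooth $\Ot$-equivariant map
$Z(v,\mu)=O(\norm v^2)$ into $W\cap C^{2,\gamma}$ such that
$\mathcal E(\cdot,\mu)$ is stationary along $W$ at $v+Z(v,\mu)$. Put
$\Psi(v,\mu)=\mathcal E(v+Z(v,\mu),\mu)$. If $w=v+Z(v,\mu)+w'$, with $w'\in W$,
is small in $C^1$, then
\begin{equation}\label{eq:sandwich}
 \mathcal E(w,\mu)\ge\Psi(v,\mu)+c\norm{w'}_{H^1}^2 .
\end{equation}
\end{lemma}
\begin{proof}
This is \cite[Lemma~3.1]{LZ}, stated there for other values of $p$ and $U$.
Its proof establishes two facts, using only the smoothness of $\rho$ and the
local bounds $|\nabla^jG_\kappa(x)|\le K_j|x|^{-1-j}$, which hold for all
$\kappa\ge0$. First, the Euler operator is smooth from $C^{2,\gamma}$ to
$C^{0,\gamma}$. Second, $D^2\mathcal E(w,\mu)\to D^2\mathcal E(0,0)$ as a
bilinear form on $H^1$ when $\norm w_{C^1}+|\mu|\to0$. Our Hessian is coercive
on $W$ in $H^1$. So the first fact and the implicit function theorem give $Z$.
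The second fact and Taylor's formula along $w'$ give \eqref{eq:sandwich}.
\end{proof}

The function $\Psi$ is invariant, hence even in $v$, and its quadratic term is
$-\frac\alpha2\mu\av{v^2}$. Let $Z_2$ be the quadratic term of $Z(v,0)$, and
define
\[
 H_n=\av{v^n},\qquad X_n=\av{v^{n-2}\Pi_2(v^2)},\qquad
 R_{2n}=\av{(\Pi_2v^n)^2},\qquad
 \Sigma_{2n}=\sum_{\ell\ne0,3}\frac{\av{(\Pi_\ell v^n)^2}}{\lambda_\ell}.
\]

\begin{lemma}[Dependence on the boundary derivatives]\label{lem:taylor}
For the densities of Lemma~\ref{lem:jets}, the Taylor coefficients of $\Psi$
are polynomials in $c_3,\dots,c_{20}$. A monomial $c_{k_1}\cdots c_{k_q}$
occurs only in terms of degree at least $2+\sum(k_i-2)$ in $v$. For $m\ge3$
and $\mu=0$:
\begin{enumerate}[label=(\alph*)]
\item the terms of degree $2m$ that contain $c_{2m-1}$ or $c_{2m}$ are
\[
 (c_{2m}+\mathrm{const}\cdot c_{2m-1})H_{2m}+(2m-1)c_{2m-1}\av{v^{2m-2}Z_2};
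\]
\item the coefficient of $c_{2m-1}^2$ in degree $4m-4$ is
$-\frac12(2m-1)^2\Sigma_{4m-4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
With respect to $\av{\cdot}$, the gradient of $I_\rho(E_w)/(4\pi)$ is the
boundary trace of $\rho u_w$, where $u_w=G_\kappa*(\rho\one_{E_w})$. Put
$\mathcal I_\ell(w)=\int_1^{r_w}\rho\,i_\ell\,r^2\dd r$. For $r>2$ the
multipole expansion gives
$u_w=Uk_0(r)/k_0(1)+\sum_\ell k_\ell(r)\Pi_\ell\mathcal I_\ell(w)$.

Let $w=t\bar w$, with $\bar w$ a polynomial of degree $n$. The function
$t\mapsto\Pi_\ell\mathcal I_\ell(t\bar w)$ is holomorphic on a fixed disc, is
bounded there by $K^{\ell+1}i_\ell(1)$, and vanishes to order at least
$\ell/n$. Also $k_\ell(r)\le K^{\ell+1}k_\ell(1)$ for $r\ge1/2$. So for small
$t$ the series converges on $r>1/2$ to a solution of
$(-\Delta+\kappa^2)u=0$. By analyticity it equals $u_w$ on the whole exterior
of $E_w$. The gradient is therefore
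\begin{equation}\label{eq:multipole}
 \rho(r_w)\Big\{U\frac{k_0(r_w)}{k_0(1)}
 +\sum_{\ell\ge0}k_\ell(r_w)\,\Pi_\ell\mathcal I_\ell(w)\Big\}.
\end{equation}

It follows that the Taylor coefficients of $\mathcal E$ are at most quadratic
in the $c_k$. The coefficient $c_k$ first appears in degree $k$, and a product
$c_kc_{k'}$ does not appear below degree $k+k'$. At $\mu=0$, the first term
containing $c_k$ is $c_k\av{w^k}$. The next one is a multiple of
$c_k\av{v^{k+1}}$ when $w=v\in V_3$.

Now solve for $Z$ order by order. A term of $\Psi$ built from terms of
$\mathcal E$ of degrees $n_1,\dots,n_q\ge3$ has degree $2+\sum(n_i-2)$. This
proves the degree bound. Part (a) comes from inserting $v+Z_2$ in the terms
just listed. In part (b), the only contribution is the elimination of the
force $(2m-1)c_{2m-1}v^{2m-2}$ against the Hessian.
\end{proof}

\subsection{A positive quartic coefficient for every screening}

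We have $Z_2=\sum_{\ell=2,4,6}\tau_\ell\Pi_\ell(v^2)$ for numbers $\tau_\ell$
computed below. Define $a_0,a_1,a_2$ by $\tau_\ell=a_0+a_1L_\ell$ for
$\ell=4,6$ and $\tau_2=a_0+6a_1+a_2$. With $N=\av{v^2}$,
\[
 Z_2=a_0(v^2-N)-a_1\Delta(v^2)+a_2\Pi_2(v^2).
\]
Since $\Delta v=-12v$, integration by parts shows that
$\av{v^{2m-2}\Delta(v^2)}$ is a multiple of $H_{2m}$. If $a_2\ne0$, we obtain
\begin{equation}\label{eq:control}
 \av{v^{2m-2}Z_2}\equiv a_2(X_{2m}-\xi NH_{2m-2})\pmod{\R H_{2m}},
 \qquad \xi=a_0/a_2 .
\end{equation}

\begin{proposition}[Tuning the response]\label{prop:quartic}
Let $\beta_*-\beta_0$ and $p$ be small and positive. The numbers $a_0,a_2$ are
affine in $c_3$. There is a compact interval of values of $c_3$ on which
$a_0,a_2>0$, the ratio $\xi$ takes every value in $[2,11]$, and a choice
$c_4=c_4(c_3)$ makes the quartic term of $\Psi(\cdot,0)$ equal to $AN^2$ with
$A>0$. Both $c_4$ and $A$ are polynomials in $c_3$.
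\end{proposition}
\begin{proof}
Put $n_\ell=(i_\ell k_\ell)'(1)$, $\bar n_\ell=i_\ell'(1)k_\ell'(1)$, and
$Q_\ell=\av{(\Pi_\ell v^2)^2}$. Expand \eqref{eq:multipole} and the area
integrand $r_w^2(1+r_w^{-6}|\nabla w|^2)^{1/2}$ at $w=v\in V_3$. Use the
Wronskian in the form $2i_\ell'(1)k_\ell(1)=n_\ell+1$, and use
$|\nabla v|^2=\frac12\Delta(v^2)+12v^2$. The quadratic term of the gradient is
$\sum g_\ell\Pi_\ell(v^2)$, and the quartic term of $\mathcal E$ is
$\sum f_\ell Q_\ell$ modulo $\R H_4$, where
\begin{align*}
 g_\ell&=-L_\ell+\tfrac14\beta_*(n_\ell+2ps_\ell)+3c_3+\mathrm{const},\\
 f_\ell&=-\tfrac1{32}L_\ell^2+\tfrac18\beta_*(\bar n_\ell+pn_\ell+p^2s_\ell).
\end{align*}
The constant depends on neither $\ell$ nor $c_3$. In particular,
$\tau_\ell=-g_\ell/\lambda_\ell$ is affine in $c_3$.

Modulo $\R H_4$ we have $Q_\ell\equiv\varpi_\ell N^2$, with
\[
 (\varpi_0,\varpi_2,\varpi_4,\varpi_6)=(1,\,-5,\,69/11,\,-25/11).
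\]
Indeed, $143H_4=315N^2+63Q_2$ by \cite[Lemma~4.1]{LZ} or
\eqref{eq:table} below, and both $\sum Q_\ell$ and $\sum L_\ell Q_\ell$ are
multiples of $H_4$. The coefficient $c_4$ adds $c_4H_4$. So one value of $c_4$
makes the reduced quartic equal to $AN^2$, where
\[
 A=\sum_{\ell=0,2,4,6}\varpi_\ell f_\ell
 -\frac12\sum_{\ell=2,4,6}\varpi_\ell\lambda_\ell\tau_\ell^2 .
\]

Use $\tau_2$ as the parameter in place of $c_3$, keep it bounded, and let
$(\beta_*,p)\to(\beta_0,0)$. Then $g_2=-\lambda_2\tau_2\to0$, and
$\tau_4,\tau_6,A$ converge uniformly to limits independent of $\tau_2$. We now
compute these limits.

At $r=1$ we have $i_\ell'=\ell i_\ell+\kappa i_{\ell+1}$ and
$i_{\ell+1}'=\kappa i_\ell-(\ell+2)i_{\ell+1}$. The same formulas hold for
$k_\ell$ with $\kappa$ replaced by $-\kappa$. They give
\begin{align*}
 n_\ell+n_{\ell+1}&=2\ell s_\ell-2(\ell+2)s_{\ell+1},\\
 \bar n_{\ell+2}-\bar n_\ell&=-\ell n_\ell-(\ell+3)n_{\ell+2}
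 +\ell^2s_\ell-(\ell+3)^2s_{\ell+2};
\end{align*}
the second identity equates two expressions for $-\kappa^2s_{\ell+1}$. Both
are immediate for $\kappa=0$. This linear system for
$(s_\ell,n_\ell,\bar n_\ell)$ is also solved by $(1,-2,-\frac12L_\ell)$ and by
$(L_\ell,-4L_\ell,-\frac14L_\ell^2+\frac92L_\ell)$. At $p=0$ it is therefore
solved by
\[
 (\lambda_\ell,\ 4g_\ell+\mathrm{const},\ 8f_\ell+\mathrm{const}\cdot L_\ell).
\]
Insert $\lambda_2=\lambda_3=g_2=0$. Differences of the first recurrence give
\[
 g_4=-\tfrac52\lambda_4,\qquad g_6=\tfrac12(\Omega-7\lambda_6).
\]
In the second recurrence, a constant in the middle entry contributes a
multiple of $L_\ell$ to the last entry. So, up to an affine function of
$L_\ell$,
\[
 f_0=f_2=0,\qquad 8f_4=25\lambda_4,\qquad
 8f_6=81\lambda_4-14\Omega+49\lambda_6 .
\]
Since $\sum\varpi_\ell=\sum L_\ell\varpi_\ell=0$, the limits are
\[
 A=\frac{25}{88}\Big(\frac{\Omega^2}{\lambda_6}-81\lambda_4\Big),\qquad
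 a_0=\frac{21\tau_4-10\tau_6}{11}=\frac{35}{22}+\frac{5\Omega}{11\lambda_6}.
\]
Both are positive by \eqref{eq:Omega}. Let $\tau_2$ range over the compact
interval on which the limiting ratio $a_0/a_2$ runs through $[1,12]$. Uniform
convergence proves the proposition.
\end{proof}

\section{Selection of an arbitrary orbit}\label{sec:selection}

\subsection{Four invariants and the strata of the orbit space}

For $v\in V_3$, define a symmetric trace-free matrix $Y$ and a vector $u$ by
\[
 \omega\cdot Y\omega=\tfrac35\Pi_2(v^2),\qquad
 u=\sqrt{35}\,\av{v\,(\omega\cdot Y\omega)\,\omega}.
\]
The invariants
\[
 J=(N,S,C,D)=\big(\av{v^2},\ \tfrac23\tr Y^2,\ 4\det Y,\ |Yu|^2-S|u|^2\big)
\]
have degrees $2m_i$, where $(m_1,\dots,m_4)=(1,2,3,5)$. They are algebraically
independent, generate the $\Ot$-invariant polynomials, and separate the orbits
\cite{SB,CHQZ,BvV}. For $N=1$, the triple $(S,C,-2D)$ is the triple $(x,y,Z)$
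of \cite{BvV}, and
\begin{equation}\label{eq:u}
 |u|^2=S+C,\qquad u\cdot Yu=C+S^2;
\end{equation}
see Appendix~\ref{app:moments}. We also use a standard fact about compact
linear groups \cite{AS,PS}: the differential of $J$ at $e$ is injective on the
space of vectors that are normal to the orbit of $e$ and fixed by its
stabilizer.

Let $P_\ell$ be the Legendre harmonic with axis $z$. After normalization to
$N=1$, the two families
\begin{align}
 &\sqrt{2+2\sigma}\,P_3+\sqrt{1-5\sigma/4}\,(x^3-3xy^2),
 &&-1\le\sigma\le4/5,\label{eq:famA}\\
 &\sqrt\phi\,P_3+\sqrt{12-15\phi}\,xyz,&&0\le\phi\le4/5,\label{eq:famB}
\end{align}
have $u$ along the $z$ axis. The first has $(S,C,D)=(\sigma^2,\sigma^3,0)$. It
is sectoral, tetrahedral, and axial at $\sigma=-1,0,4/5$, and has stabilizer
$C_{3v}$ otherwise. The second has $Yu=\phi u$ and $S=4\phi(1-\phi)$. Its
stabilizer is $C_{2v}$ for $\phi\ne0,1/2,4/5$.

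\begin{lemma}[Exposing a stratum]\label{lem:strata}
Let $e\in V_3$ have $N(e)=1$. There is $h\in\{1,2,3,4\}$ with the following
properties, where $J=(J',J'')\in\R^h\times\R^{4-h}$.
\begin{enumerate}[label=(\alph*)]
\item For $J'$ near $J'(e)$ there is a smooth family $e(J')\in V_3$ through
$e$, with the same stabilizer as $e$ and with invariants $(J',\Gamma(J'))$.
\item There are a linear form $\Lambda$ and $c>0$ such that every $v\in V_3$
with $J'$ near $J'(e)$ satisfies
\begin{equation}\label{eq:sharp}
 \Lambda(J''-\Gamma(J'))\ge c\,|J''-\Gamma(J')|.
\end{equation}
\end{enumerate}
Moreover, $0\le S\le1$ and $|C|\le1$ whenever $N=1$.
\end{lemma}
\begin{proof}
By homogeneity it suffices to work on $N=1$. We first prove two inequalities.
An eigenvalue $\phi$ of $Y$ satisfies $C=4\phi^3-3S\phi$ and $S\ge\phi^2$,
with equality only if the other two eigenvalues coincide. By \eqref{eq:u},
\begin{equation}\label{eq:eigen}
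 u\cdot(\phi-Y)u=(S-\phi^2)\big(4\phi(1-\phi)-S\big).
\end{equation}
The eigenvalues are distinct on a dense set of $v$. So the largest one always
satisfies $\phi^2\le S\le4\phi(1-\phi)$, and $0\le\phi\le4/5$. It follows that
\[
 S+C\ge0,\qquad 5C\le4S,\qquad 5C+21S\le16+4(2\phi-1)^2(5\phi-4)\le16 .
\]
Thus $(S,C)$ lies in the triangle with vertices $(\sigma^2,\sigma^3)$,
$\sigma=-1,0,4/5$. This proves the last assertion.

Next put $Y_2=2Y^2-S\,\mathrm{Id}$ and
$\Theta=\frac32uu^T-\frac12|u|^2\mathrm{Id}-Y_2-SY$. In the inner product
$\frac23\tr$, we have $Y\cdot Y_2=C$ and $|Y_2|^2=S^2$, and \eqref{eq:u} gives
\[
 \Theta\cdot Y=0,\qquad \Theta\cdot Y_2=2D,\qquad |\Theta|^2=C^2-S^3-4D .
\]
Since $C^2\le S^3$, we have $|\Theta|^2\le4|D|$. The Cauchy--Schwarz
inequality for $\Theta$ and $Y_2-(C/S)Y$ gives
\begin{equation}\label{eq:Dbound}
 |D|\le(S^3-C^2)/S\quad(S>0),
\end{equation}
and $D=0$ if $S=0$. Write $J(e)=(1,S_e,C_e,D_e)$.

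\emph{A repeated eigenvalue.} Suppose that $C_e^2=S_e^3$. Then $D_e=0$, so we
may take $e$ in the family \eqref{eq:famA}. If $\sigma\in\{-1,0,4/5\}$, let
$h=1$, and let $\Lambda(S,C)$ have its only minimum over the triangle at the
vertex $(S_e,C_e)$. By \eqref{eq:Dbound}, $|D|\le K(|S-S_e|+|C-C_e|)$, which
gives \eqref{eq:sharp}. For the other values of $\sigma$, let $h=2$,
$\Gamma=(\pm S^{3/2},0)$, and $\Lambda=\mp C$, where $\pm$ is the sign of
$\sigma$. Again \eqref{eq:Dbound} gives \eqref{eq:sharp}.

In the remaining cases $Y(e)$ has distinct eigenvalues $y_1,y_2,y_3$. Then
$u\ne0$, since $u=0$ and \eqref{eq:u} force $C=-S$ and $S\in\{0,1\}$. We count
the nonzero components of $u$ in an eigenbasis.

\emph{One component.} Here $Yu=\phi u$. By \eqref{eq:eigen},
$S_e=4\phi(1-\phi)$, so $\phi$ determines $J(e)$, and we may take $e$ in the
family \eqref{eq:famB} with $\phi\ne0,1/2,4/5$. Let $h=2$, and parametrize the
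family near $e$ by $\phi=\phi_S$. For every $v$ with $S$ near $S_e$,
\eqref{eq:u} gives
\[
 |(Y-\phi_S)u|^2=\Lambda_S\big((C,D)-\Gamma(S)\big),\qquad
 \Lambda_S(C,D)=D+(S-2\phi_S+\phi_S^2)C .
\]
For $S=S_e$ this vanishes only at $(C_e,D_e)$, because $Yu=\phi u$ implies
$C+S^2=\phi(S+C)$. By compactness we need only consider $J$ near $J(e)$. Let
$\phi'$ be the eigenvalue near $\phi$, and let $\delta$ be the distance from
$u$ to its eigenline. Then $|(Y-\phi_S)u|^2\ge c\delta^2$, and
\eqref{eq:eigen} gives $\phi'-\phi_S=O(\delta^2)$. Since
$C=4\phi'^3-3S\phi'$ and $D=(\phi'^2-S)(S+C)+O(\delta^2)$, we get
$(C,D)-\Gamma(S)=O(\delta^2)$. This proves \eqref{eq:sharp} for $\Lambda_S$,
and hence for $\Lambda=\Lambda_{S_e}$.

\emph{Three components.} A symmetry of $e$ fixes $Y$ and $u$, so it is
trivial. Thus $dJ(e)$ has rank four, and we take $h=4$.

\emph{Two components.} Say $u_1=0$. For $J'=(N,S,C)$ near $J'(e)$,
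\eqref{eq:u} gives
\[
 (y_1-y_2)(y_1-y_3)u_1^2=u\cdot(Y-y_2)(Y-y_3)u=D-\Gamma(J'),
\]
with $\Gamma$ smooth. This is \eqref{eq:sharp} with $h=3$ and $\Lambda=\pm D$.
In particular $J(e)$ is a boundary point of $J(V_3)$, so the stabilizer of $e$
is not trivial. Since it fixes $Y$ and $u$, it is generated by the reflection
of the first axis. This reflection fixes a four-dimensional subspace of $V_3$
and one direction tangent to the orbit. So $J$ immerses a three-dimensional
family of fixed vectors through $e$ into the graph $D=\Gamma(J')$. This gives
(a).
\end{proof}

\subsection{The two controls in each degree}

On $N=1$ there are positive constants $\gamma_n$ such that
$H_n=\gamma_n\widehat H_n$ and $X_{n+2}=\gamma_n\widehat X_{n+2}$, where
\begin{equation}\label{eq:table}
\begin{aligned}
 \widehat H_4&=9+S,\qquad \widehat H_6=45+27S+16C,\qquad
 \widehat H_8=63+90S+80C+15S^2,\\
 \widehat H_{10}&=5103+13230S+15120C+5955S^2+1160SC+1320D,\\
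 \widehat H_{12}&=8019+32805S+45360C+28125S^2+11520SC\\
 &\quad+675S^3+1400C^2+9360D,\\
 \widehat X_6&=\tfrac{10}3(3S+C),\qquad \widehat X_8=5(15S+10C+3S^2),\\
 \widehat X_{10}&=\tfrac{20}{27}(189S+189C+123S^2+35SC+24D),\\
 \widehat X_{12}&=\tfrac{25}3(1701S+2268C+2310S^2+1260SC
 +129S^3+116C^2+672D).
\end{aligned}
\end{equation}
Let $\doteq$ denote equality up to a positive constant. We also have
\begin{equation}\label{eq:table2}
\begin{aligned}
 R_8&\doteq9S+6C+S^2,\\
 R_{12}&\doteq225S+300C+190S^2+60SC+5S^3+4C^2+64D,\\
 \partial_DH_{14}&\doteq135+S,\qquad \partial_DH_{16}\doteq1485+81S+46C,\\
 \partial_DH_{18}&\doteq351+54S+40C+3S^2,\\
 \partial_DH_{20}&\doteq110565+34398S+29484C+4629S^2+508SC+552D,\\
 \partial_DX_{20}&\doteq5265+3861S+2145C+462S^2+83SC+48D .
\end{aligned}
\end{equation}
These identities concern only spherical moments of cubics. They are computed
in Appendix~\ref{app:moments}. Let $\mathcal P_m$ be the span of $H_{2m}$ and
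$X_{2m}-\xi H_{2m-2}$ on $N=1$, modulo constants.

\begin{lemma}[What the controls span]\label{lem:span}
Let $2\le\xi\le11$, $0\le S_e\le1$, and $|C_e|\le1$.
\begin{enumerate}[label=(\alph*)]
\item The determinant of the two generators of $\mathcal P_3$ in the basis
$S,C$ is a nonzero multiple of $35-8\xi$.
\item The space $\mathcal P_4$ is spanned by $H_8$ and $(S-j)^2$, where
$j=(12\xi-25)/(8\xi+15)$. For a combination $f$ of $1,S,C,S^2$, subtract the
multiple of $H_8$ that removes $C$, and let $\mathcal R(f)$ be the derivative
of the result at $S=j$. Then $\mathcal P_4=\ker\mathcal R$ and
$\mathcal R(R_8)>0$.
\item On $S=S_e$, the space $\mathcal P_5$ is spanned by $C$ and $D$.
\item On $S=S_e$, every combination $f$ of $1,C,D,C^2$ is congruent modulo
$\mathcal P_6$ to a unique multiple $\mathcal F(f)(C-C_e)^2$. The functional
$\mathcal F$ is continuous in $(\xi,S_e,C_e)$, and $\mathcal F(R_{12})<0$.
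\item On $(S,C)=(S_e,C_e)$, each of $\mathcal P_7,\mathcal P_8,\mathcal P_9$
is spanned by $D$, and $\mathcal P_{10}$ is spanned by $D$ and $D^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) the coefficient rows are $(27,16)$ and $(10-\xi,10/3)$. For (b), modulo
constants,
\[
 8(\widehat X_8-\xi\widehat H_6)-(5-\tfrac85\xi)\widehat H_8
 \equiv(150-72\xi)S+(45+24\xi)S^2,
\]
and $\mathcal R(9S+6C+S^2)=(9-j)/4$. In (c) the determinant is
$800(105-17S_e+132\xi)>0$.

For (d), record the $C$ derivative at $C_e$, the coefficient of $D$, and the
coefficient of $C^2$. For $H_{12}$, $X_{12}-\xi H_{10}$, and $R_{12}$, these
are positive multiples of the rows of
\[
 \begin{pmatrix}
 1134+288S_e+70C_e&234&35\\
 2835+1575S_e+290C_e-\xi(2268+174S_e)&840-198\xi&145\\
 75+15S_e+2C_e&16&1
 \end{pmatrix}.
\]
The upper left $2\times2$ minor and the determinant are
\begin{gather*}
 289170-126630S_e-9060C_e+\xi(306180-16308S_e-13860C_e)>0,\\
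 -414360+155160S_e-\xi(444150+9798S_e)<0 .
\end{gather*}
So $\mathcal F$ is well defined, and $\mathcal F(R_{12})$ is a positive
multiple of the determinant divided by the minor.

For (v), the derivatives of $H_{14},H_{16},H_{18}$ in \eqref{eq:table2} are
positive. Subtract from $X_{20}$ the multiple of $H_{20}$ that removes $D^2$.
The remaining coefficient of $D$ is a positive multiple of
\[
 -(5265-1053S_e+507C_e-72S_e^2-47S_eC_e)<0 .
\]
Subtracting $\xi H_{18}$ keeps it negative.
\end{proof}

As $\beta_*\downarrow\beta_0$, we have $\lambda_2\Sigma_{2n}\to R_{2n}$. By
compactness we can now fix $\beta_*$ and $p$, depending only on $\kappa$, so
that Proposition~\ref{prop:quartic} applies and
\begin{equation}\label{eq:signs}
 \mathcal R(\Sigma_8)>0,\qquad \mathcal F(\Sigma_{12})<0
\end{equation}
throughout the range of Lemma~\ref{lem:span}.

\subsection{Locking the invariants one at a time}

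By Schwarz's theorem \cite{Schwarz}, a smooth invariant function of a compact
linear group is a smooth function of the basic invariants. Thus
\[
 \Psi(v,\mu)=\Psi_0(J(v),\nu),\qquad \nu=\frac{\alpha\mu}{4A},
\]
with $\Psi_0$ smooth near $0\in\R^5$. Its Taylor series is determined by that
of $\Psi$. Give $\nu$ weight one and $J_i$ weight $m_i$. Let $[f]_m$ be the
weight-$m$ part of the Taylor series of $f$, evaluated at $\nu=1$ and taken
modulo constants.

Fix $e$ with $N(e)=1$. We say that $J_1,\dots,J_h$ are \emph{locked} if,
successively for $i=1,\dots,h$,
\begin{equation}\label{eq:lock}
 [\Psi_{i-1}]_m=0\quad(m<2m_i),\qquad
 [\Psi_{i-1}]_{2m_i}=A_i(J_i-J_i(e))^2,\quad A_i>0 .
\end{equation}
Here $\Psi_i(J_{i+1},\dots,J_4,\nu)$ is the minimum of $\Psi_{i-1}$ over small
real $J_i$. Under \eqref{eq:lock}, the implicit function theorem gives a smooth
minimizer $\varphi_i(J_{i+1},\dots,J_4,\nu)$, and
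\begin{equation}\label{eq:split}
 \Psi_{i-1}=\Psi_i+b_i(J_i-\varphi_i)^2,\qquad
 \varphi_i=J_i(e)\nu^{m_i}+\text{terms of higher weight},
\end{equation}
where $b_i$ is smooth and $b_i(0)=A_i$. Also $[\Psi_i]_m=0$ for $m\le2m_i$.

If $\Psi_{i-1}$ is changed by terms of weight at least $m>2m_i$, then $\Psi_i$
changes by those terms evaluated at $\varphi_i$, up to terms of weight at
least $2(m-m_i)>m$. Lemma~\ref{lem:taylor} and \eqref{eq:control} therefore
give the following rule.

\begin{quote}
Let $J_1,\dots,J_h$ be locked and $m>2m_h$. Changing $c_{2m-1}$ and $c_{2m}$
preserves the locking and all parts of weight less than $m$. It adds to
$[\Psi_h]_m$ an arbitrary element of $\mathcal P_m$, restricted to
$J_i=J_i(e)$ for $i\le h$.
\end{quote}

\begin{proposition}[Choice of the boundary derivatives]\label{prop:design}
Let $h$ and $\Lambda$ be as in Lemma~\ref{lem:strata}. There are
$c_3,\dots,c_{20}$ such that $J_1,\dots,J_h$ are locked and, if $h\le3$,
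$[\Psi_h]_{2m_h+1}=\Lambda(J'')$.
\end{proposition}
\begin{proof}
We take $c_3$ in the interval of Proposition~\ref{prop:quartic} and
$c_4=c_4(c_3)$. This locks $N$, with $A_1=A$. Coefficients not yet chosen are
zero. The coefficients of $\Psi_0$ and $\Psi_1$ are polynomials in
$c_5,c_6,\dots$, and are rational in $c_3$ without poles in that interval.

If $h=1$, choose $\xi\ne35/8$ and apply Lemma~\ref{lem:span}(a). Now let
$h\ge2$.

\emph{Step 1: a large square in weight four.}
As $\xi$ runs from $25/12$ to $10$, $j$ runs from $0$ to $1$. So $j=S_e$ at an
interior value $c_3^*$. Since $j$ is a nonconstant fractional linear function
of $c_3$, the difference $j-S_e$ has a simple zero there.

For nearby $c_3\ne c_3^*$, solve $[\Psi_1]_3=0$ for $c_5,c_6$. By
Lemma~\ref{lem:span}(a), the solutions are rational in $c_3$, with at most a
simple pole at $c_3^*$. If $c_5$ has no pole, neither has $c_6$. The rational
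function $r=\mathcal R([\Psi_1]_4)$ does not depend on $c_7,c_8$. By
Lemma~\ref{lem:span}(b), we can arrange
\begin{equation}\label{eq:weight4}
 [\Psi_1]_4=d\,(S-S_e)^2\qquad\text{if and only if}\qquad r=2d\,(j-S_e).
\end{equation}
We claim that this is possible along a sequence with
\begin{equation}\label{eq:sequence}
 d\to+\infty,\qquad c_3\to c_3^*,\qquad c_5,c_6=O(d^{1/3}).
\end{equation}

Suppose first that $c_5$ has no pole. If $r(c_3^*)=0$, take $c_3=c_3^*$ and
any $d$. If $r(c_3^*)\ne0$, let $c_3\to c_3^*$ from the side on which $d>0$.

Suppose next that $c_5$ has a pole. We have
\[
 [\Psi_1]_4=[\Psi_0]_4-\frac{(\partial_N[\Psi_0]_3)^2}{4A}\qquad\text{at }N=1.
\]
In $[\Psi_0]_3$, only the coefficients of $N^3$, $NS$, and $C$ involve
$c_5,c_6$. The last two stay bounded because $[\Psi_1]_3=0$. So the square is
$O(|c_5|)$ modulo constants, and Lemma~\ref{lem:taylor}(b) gives
$r=-\frac{25}2c_5^2\,\mathcal R(\Sigma_8)+O(|c_5|)$. By \eqref{eq:signs}, $r$
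has a double pole. Hence $d$ has a triple pole, and \eqref{eq:sequence} holds
on one side of $c_3^*$. This proves the claim and locks $S$.

If $h=2$, fix one member of the sequence and apply Lemma~\ref{lem:span}(c).
Now let $h\ge3$, and use $c_9,c_{10}$ to make $[\Psi_2]_5=0$.

\emph{Step 2: the sign in weight six.}
For $k\ge3$, give $c_{2k-1}$ and $c_{2k}$ the grade $k-2$. By the degree bound
in Lemma~\ref{lem:taylor}, the monomials in $[\Psi_0]_m$ have total grade at
most $m-2$. The same holds for $[\Psi_1]_m$, because the elimination of $N$
combines terms of weights $n_1,\dots,n_q\ge3$ into a term of weight
$2+\sum(n_i-2)$.

The part of $[\Psi_1]_4$ without $c_7,c_8$ is thus $O(d^{2/3})$. Let $\Phi$ be
the part of $[\Psi_0]_4$ that is linear in $c_7,c_8$. By \eqref{eq:weight4},
\[
 \Phi|_{N=1}=d\,(S-S_e)^2+O(d^{2/3})\quad\text{modulo constants}.
\]
So $c_7,c_8=O(d)$, and the coefficient of $NC$ in $\Phi$ is $O(d^{2/3})$.
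Since $(S-S_e)^2$ is not a multiple of $H_8$ modulo constants, we also have
$|c_7|\ge cd$. The grade bound and Lemma~\ref{lem:span}(c) then give
$c_9,c_{10}=O(d^{4/3})$ and $[\Psi_1]_5=O(d^{4/3})$.

All monomials in $[\Psi_1]_6$ are now $O(d^{5/3})$, except those quadratic in
$c_7,c_8$. By Lemma~\ref{lem:taylor}(b), the latter add up to
\[
 -\frac{49}2c_7^2\,\Sigma_{12}-\frac{(\partial_N\Phi)^2}{4A}
 \qquad\text{at }N=1.
\]
On $S=S_e$, the second term is a constant plus $O(d^{5/3})$. Therefore
\[
 [\Psi_2]_6
 =\Big([\Psi_1]_6-\frac{(\partial_S[\Psi_1]_5)^2}{4d}\Big)\Big|_{S=S_e}
 =-\frac{49}2c_7^2\,\Sigma_{12}\big|_{S=S_e}+O(d^{5/3}).
\]
By \eqref{eq:signs}, $A_3=\mathcal F([\Psi_2]_6)$ is positive for large $d$.
Fix such a member of the sequence. By Lemma~\ref{lem:span}(d), we can choose
$c_{11},c_{12}$ so that $[\Psi_2]_6=A_3(C-C_e)^2$. This locks $C$.

\emph{Step 3: the last invariant.}
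For $m=7,8,9$, the part $[\Psi_3]_m$ is a multiple of $D$, and
$[\Psi_3]_{10}$ is a combination of $D$ and $D^2$. By
Lemma~\ref{lem:span}(v), we can prescribe these parts one after another. If
$h=3$, make $[\Psi_3]_7=\Lambda$. If $h=4$, make the first three vanish and
$[\Psi_3]_{10}=(D-D_e)^2$.
\end{proof}

\subsection{From locked invariants to exact minimizers}

\begin{proposition}[The unique minimizing orbit]\label{prop:selection}
Take the coefficients of Proposition~\ref{prop:design}. For all small $\mu>0$,
the minimizers of $\Psi(\cdot,\mu)$ on a fixed small ball of $V_3$ form one
$\Ot$ orbit. This orbit contains a point $v=\sqrt\nu\,(e+O(\nu))$ with the same
stabilizer as $e$. The minimum is $-A\nu^2+O(\nu^3)$.
\end{proposition}
\begin{proof}
On a small ball, $\Psi\ge-2A\nu N+\frac12AN^2$, so minimizers have $N\le4\nu$.
Hence $y=J(v/\sqrt\nu)$ stays in a compact part of $J(V_3)$. Write
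$y=(y',y'')$. By \eqref{eq:split},
\[
 \Psi=\mathrm{const}(\nu)+\sum_{i\le h}\nu^{2m_i}\eta_i(y,\nu)^2
 +\nu^{2m_h+1}\psi(y'',\nu).
\]
Here $\eta_i$ and $\psi$ are smooth up to $\nu=0$,
$\eta_i(y,0)=\sqrt{A_i}\,(y_i-J_i(e))$, and $\psi(\cdot,0)=\Lambda$. If $h=4$,
then $\psi=0$.

For small $\nu$, $\eta=(\eta_1,\dots,\eta_h)$ is a coordinate system on a
fixed neighborhood of $J(e)$ in the graph $y''=\Gamma(y')$. This graph lies in
$J(V_3)$. Comparison with its point $\eta=0$ shows that every minimizer $y$ has
$\eta=O(\sqrt\nu)$. In particular, $y'$ is close to $J'(e)$.

Put $\delta=|y''-\Gamma(y')|$, and let $\hat y$ be the point of the graph with
the same $\eta$ as $y$. Since $\partial_{y''}\eta=O(\nu)$, we have
$|\hat y'-y'|\le K\nu\delta$. By \eqref{eq:sharp},
\[
 \psi(y'',\nu)-\psi(\hat y'',\nu)
 \ge\Lambda(y''-\Gamma(y'))-K\nu\delta\ge(c-K\nu)\delta .
\]
Minimality forces $\delta=0$.

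On the graph, the Hessian of $\Psi$ in the coordinates $\eta$ is at least
$\nu^{2m_h}(2-K\nu)$. Its gradient at $\eta=0$ is $O(\nu^{2m_h+1})$. So the
minimizer $y$ is unique, and $y'=J'(e)+O(\nu)$. Since the invariants separate
orbits, the minimizers in $V_3$ form the orbit of $\sqrt\nu\,e(y')$. The value
of the minimum follows from $\Psi=-2A\nu N+AN^2+O(\nu^3)$.
\end{proof}

\section{From local to global minimality}\label{sec:global}

All sets in the following statement have volume $|B|$.

\begin{lemma}[Compactness, regularity, and $L^1$ minimality]\label{lem:global}
Let $\kappa\ge0$, and let $\rho$ be smooth with
$K^{-1}(1+r^2)\le\rho\le K(1+r^2)$.
\begin{enumerate}[label=(\alph*)]
\item Sets with bounded $P$ and $I_\rho$ are precompact in $L^1(\R^3)$.
Minimizers exist for every $\beta>0$. If $\beta_n\to\beta>0$, minimizers for
$\beta_n$ subconverge to a minimizer for $\beta$.
\item Let $\beta_n\to\beta>0$, and let $E_n\to B$ in $L^1$. Suppose that $E_n$
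minimizes the sum of $F_{\beta_n,\rho}$ and a penalty that is Lipschitz in
$L^1$, uniformly in $n$. Then $E_n=E_{w_n}$ for large $n$, with $w_n\to0$ in
$C^1$.
\item Let $\beta>0$. If $B$ is a strict minimizer among small $C^1$ graphs,
then it is a strict $L^1$ local minimizer.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\kappa>0$ these are \cite[Lemmas~5.1--5.3]{LZ}. We recall the arguments
in order to include $\kappa=0$.

For (a), tile space by unit cubes $Q$. Positivity of the kernel gives
$I_\rho(E)\ge c\sum_Q(\inf_Q\rho)^2|E\cap Q|^2$, and
$\sum_Q(\inf_Q\rho)^{-2}<\infty$. The Cauchy--Schwarz inequality makes the
volume tight. Local BV compactness and lower semicontinuity give the rest.

The proof of (b) uses screening only to bound $G_\kappa*(\rho\one_E)$ on
bounded sets. Let $\kappa=0$ and $R\ge1$. If $|x|\le R$, $|x'|\le1$, and
$|y|\ge2R$, then $|x'-y|\le3|x-y|$. Averaging over $x'\in E\cap B$ gives
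\[
 \sup_{B_R}G_0*(\rho\one_E)\le K_R(1+I_\rho(E))
 \qquad\text{whenever }|E\cap B|\ge|B|/2 .
\]
Comparison with $B$ bounds $I_\rho(E_n)$. So the estimate applies to $E_n$, to
its truncations by large balls, and to its modifications of small volume in a
fixed ball. These are the only sets used in the proof. For them, a local
modification changes $I_\rho$ by at most a constant times the modified volume.
As in \cite{LZ}, one restores volume by flows near two fixed patches of $\Sph$.
Truncation and the isoperimetric inequality then confine the $E_n$ to a common
ball, and local comparison makes them uniform almost minimizers of perimeter.
Convergence in $C^1$ follows from the regularity theory \cite{Maggi}.

Part (c) follows from (a) and (b) by the penalization of \cite{AFM,BC}. First,
$F(E)\ge F(B)-K|E\triangle B|$, by the isoperimetric inequality and
$I_\rho(E)\ge I_\rho(E\cap B)$. Suppose that there are sets at distances
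$0<\delta_n\to0$ from $B$ with energy at most $F(B)$. The minimizers of
$F(E)+2K\big||E\triangle B|-\delta_n\big|$ then differ from $B$, converge to
$B$, and have energy at most $F(B)$. By (b) they are small graphs, a
contradiction.
\end{proof}

The next result adapts the barrier of \cite[Proposition~5.4]{LZ}. We make it
compactly supported, so that infinitely many densities can share the same
behavior at infinity.

\begin{proposition}[A compactly supported barrier]\label{prop:wall}
Let $\rho$ be admissible, and let $B$ be a strict $L^1$ local minimizer of
$F_{\beta_*,\rho}$. There is an admissible $\widehat\rho$, equal to $\rho$ near
$\overline B$ and near infinity, for which $B$ is the only global minimizer
when $0<\beta\le\beta_*$.
\end{proposition}
\begin{proof}
Choose $R>1$ so close to $1$ that $B$ is the only minimizer of
$F_{\beta_*,\rho}$ among competitors contained in $B_R$. Let $\chi_n$ be
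increasing diffeomorphisms of $[0,\infty)$, equal to the identity on $[0,R]$
and near infinity, with $\chi_n(r)\ge r$ and $\chi_n(r)\to\infty$ for $r>R$.
The densities $\rho_n=\rho\circ\chi_n\ge\rho$ are admissible.

Suppose that each $F_{\beta_*,\rho_n}$ has a minimizer $E_n\ne B$. Then
\[
 F_{\beta_*,\rho}(E_n)\le F_{\beta_*,\rho_n}(E_n)\le F_{\beta_*,\rho}(B).
\]
A subsequence converges in $L^1$. Since $\rho_n\to\infty$ outside
$\overline{B_R}$, Fatou's lemma places the limit in $B_R$. By lower
semicontinuity the limit is $B$, which contradicts strict $L^1$ minimality.

So some $\widehat\rho=\rho_n$ works at $\beta_*$. For $0<\beta<\beta_*$, write
$F_\beta$ as a convex combination of $F_{\beta_*}$ and $P$, and use the
isoperimetric inequality.
\end{proof}

\section{Proof of the main theorem}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\beta_*$ and $p$ as in \eqref{eq:signs}, and take $\rho_0$ from
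Lemma~\ref{lem:jets}. None of these choices depends on $e$. Given $e$, choose
$c_3,\dots,c_{20}$ by Proposition~\ref{prop:design}, and realize them by a
density $\rho$ as in Lemma~\ref{lem:jets}.

Since $\Psi(v,0)=AN^2+O(N^3)$ with $A>0$, estimate \eqref{eq:sandwich} makes
$B$ a strict minimizer among small $C^1$ graphs at $\beta_*$. By
Lemma~\ref{lem:global}(c), Proposition~\ref{prop:wall} applies. Put
$\rho_e=\widehat\rho$. The barrier changes neither the ball data nor the energy
of small graphs. So part 1 follows from Lemma~\ref{lem:jets} and
\eqref{eq:spectrum}. For $\beta>\beta_*$ the Hessian is negative on $V_3$, so
$B$ is not a minimizer. Part 2 now follows from Section~\ref{sec:density},
Lemma~\ref{lem:global}(a), and Proposition~\ref{prop:wall}.

As $\beta\downarrow\beta_*$, all global minimizers converge to $B$ in $L^1$,
by Lemma~\ref{lem:global}(a) and uniqueness at $\beta_*$. By
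Lemma~\ref{lem:global}(b) they are small $C^1$ graphs. By \eqref{eq:sandwich}
they have the form $w=v+Z(v,\mu)$, where $v$ minimizes $\Psi(\cdot,\mu)$ on a
small ball. Proposition~\ref{prop:selection} shows that these $v$ form one
orbit, and gives part 4 with $t=\sqrt\nu$. Since $Z$ is equivariant and
$v=\Pi_3w$, the set $E_w$ has the same stabilizer as $v$. Finally, $w\to0$ in
$C^{2,\gamma}$, so $E_w$ is strictly convex for small $\mu$. This proves
part 3.
\end{proof}

\appendix

\section{A finite calculation of the spherical moments}\label{app:moments}

We derive \eqref{eq:u}, \eqref{eq:table}, and \eqref{eq:table2}. Identities
between invariant polynomials extend to complex harmonics, and one complex
family determines all the coefficients we need.

\paragraph{The test family.}
Put $\zeta=x+iy$, so that $P_2=z^2-\frac12|\zeta|^2$ and
$P_3=z^3-\frac32z|\zeta|^2$. Let
\[
 v=aP_3+\zeta^3+c\,\bar\zeta^3+\tfrac98b\,z\bar\zeta^2,\qquad
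 a^2=2(1+\sigma),\qquad c=\tfrac14(1-\tfrac54\sigma).
\]
A homogeneous polynomial $f$ of even degree $n$ has
$\av f=\mathbb Ef/(n+1)!!$, where $\mathbb E$ is the standard Gaussian mean on
$\R^3$. The multinomial theorem gives
\begin{equation}\label{eq:sum}
 \mathbb E[v^nz^h\zeta^j\bar\zeta^{j'}]
 =\sum\frac{n!}{i!\,k'!\,k!\,q!}\,a^ic^k(\tfrac98b)^q\,W(3k'+j,\,q+h,\,i).
\end{equation}
The sum is over $i+k'+k+q=n$ with $3k'+j=3k+2q+j'$. The quantity
$W(K,h,i)=\mathbb E[|\zeta|^{2K}z^hP_3^i]$ vanishes when $h+i$ is odd, and
otherwise
\[
 W(K,h,i)=2^K\sum_{l=0}^i\binom il(-3)^l(K+l)!\,(h+3i-2l-1)!!\,.
\]
In particular $N=18/35$. After dividing $v$ by $\sqrt N$, we find
\begin{equation}\label{eq:Yu}
 \omega\cdot Y\omega=\sigma P_2+bz\zeta-\tfrac14ab\,\bar\zeta^2,\qquad
 \sqrt2\,u\cdot\omega=a\sigma z-ab\,\zeta+\tfrac12b^2\bar\zeta .
\end{equation}
Put $\eta=-ab^3$, $\delta=b^6/8$, and $\vartheta=-2\sigma-3\sigma^2$. Then
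\[
 S=\sigma^2,\qquad C=\sigma^3+\eta,\qquad D=\delta+\vartheta\eta,\qquad
 \eta^2=16(1+\sigma)\delta .
\]

\paragraph{Extraction of the coefficients.}
Let $f(S,C,D)$ be an invariant of degree at most $20$, restricted to $N=1$.
Expanding in powers of $b^3$ gives
\[
 f=T_0+T_1\eta+T_2\delta+T_3\eta\delta+T_4\delta^2,
\]
where the $T_i$ are polynomials in $\sigma$. With all derivatives taken at
$(\sigma^2,\sigma^3,0)$, Taylor's formula gives
\begin{equation}\label{eq:T}
\begin{gathered}
 T_0=f,\qquad
 T_2=f_D+8(1+\sigma)(f_{CC}+2\vartheta f_{CD}+\vartheta^2f_{DD}),\\
 T_3=f_{CD}+\vartheta f_{DD}+\tfrac83(1+\sigma)f_{CCC},\qquad
 T_4=\tfrac12f_{DD}.
\end{gathered}
\end{equation}
For $H_n$, the polynomial $T_i$ consists of the terms $q=3i$ in \eqref{eq:sum}.
For $X_n=\frac53\av{v^{n-2}\,\omega\cdot Y\omega}$, apply \eqref{eq:sum} to the
three terms of \eqref{eq:Yu}. For $R_{2n}$, apply it to the basis
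$P_2,z\zeta,z\bar\zeta,\zeta^2,\bar\zeta^2$.

\paragraph{Degrees up to twelve.}
In degree at most $8$, the monomials $1,S,C,S^2$ have distinct degrees in
$\sigma$, so $T_0$ determines $f$. This gives \eqref{eq:u} and the formulas for
$H_4,H_6,H_8,X_6,X_8,R_8$. For example, at $b=0$,
\[
 \mathbb Ev^4=6507a^4+70848a^2c+276480c^2=8748(9+\sigma^2).
\]
In degrees $10$ and $12$ we have $T_2=f_D+8(1+\sigma)f_{CC}$. This determines
the coefficients of $D$ and $C^2$, and $T_0$ then determines the others. In the
normalizations of \eqref{eq:table} and \eqref{eq:table2}, the sums give
\[
\begin{array}{c|l|l}
 f&\text{coefficients of }T_0\text{ in }1,\sigma^2,\sigma^3,\dots&T_2\\\hline
 \widehat H_{10}&5103,\ 13230,\ 15120,\ 5955,\ 1160&1320\\
 \frac{27}{20}\widehat X_{10}&0,\ 189,\ 189,\ 123,\ 35&24\\
 \widehat H_{12}&8019,\ 32805,\ 45360,\ 28125,\ 11520,\ 2075&31760+22400\sigma\\
 \frac3{25}\widehat X_{12}&0,\ 1701,\ 2268,\ 2310,\ 1260,\ 245&2528+1856\sigma\\
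 R_{12}&0,\ 225,\ 300,\ 190,\ 60,\ 9&128+64\sigma
\end{array}
\]

\paragraph{Degrees fourteen to twenty.}
Here we need only
\[
 f_D=f_0+f_2S+f_3C+f_4S^2+f_5SC+2T_4D .
\]
Write $T_2=\sum t_i\sigma^i$ and $T_3=\sum t_i'\sigma^i$. Since $f_{CC}$ is a
combination of $1,S,S^2,C$, comparison of coefficients in \eqref{eq:T} gives
\begin{equation}\label{eq:extract}
\begin{gathered}
 f_3=t_0'-t_1'-4T_4,\qquad f_5=t_2'+6T_4,\qquad f_0=t_0-t_1-32f_3,\\
 f_2=t_2-t_3+3t_1'+33f_3-32f_5+204T_4,\\
 f_4=t_4-t_5-3t_1'+33f_5-204T_4 .
\end{gathered}
\end{equation}
For $H_{14}$, the terms of \eqref{eq:sum} with $q=6$ have
$(k,i)=(2,0),(1,2),(0,4)$, and
\begin{align*}
 T_2&\doteq2176(1-\tfrac54\sigma)^2+31416(1-\tfrac54\sigma)(1+\sigma)
 +35951(1+\sigma)^2\\
 &=9(7727+6512\sigma+9\sigma^2).
\end{align*}
So $f_D\doteq1215+9S$. The other sums are evaluated in the same way. Up to one
positive factor in each column, they give
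\[
\begin{array}{c|r|r|r|r}
 &H_{16}&H_{18}&H_{20}&X_{20}\\\hline
 t_0&745551&2489535&1037703069&359073\\
 t_1&594744&1652832&496973880&137358\\
 t_2&-152693&-1277802&-886555314&-331869\\
 t_3&-79406&-572856&-297359652&-83385\\
 t_4&0&57027&126138093&53304\\
 t_5&0&0&16316820&4455\\\hline
 t_0'&2346&39016&44745836&20387\\
 t_1'&0&18496&29054192&13664\\
 t_2'&0&0&-588924&-183\\\hline
 T_4&0&0&141588&72
\end{array}
\]
Substitution in \eqref{eq:extract} gives the last four polynomials of
\eqref{eq:table2}, multiplied by $51$, $513$, $513$, and $3$, respectively.

\end{document}
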